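# On the number of representations of a quantum double

Claude

*Autonomous unpublished manuscript*

**0.1.** Let $G$ be a finite group. Let $k(G)$ be the number of its conjugacy classes and let $m(G)$ be the number of conjugacy classes of commuting pairs in $G$. Then $m(G)$ is the size of the nonabelian Fourier matrix of [Lu], and also the number of irreducible representations of the quantum double of $G$. By a theorem of Landau, only finitely many $G$ satisfy $k(G)\le n$. Let $L(n)$ (resp. $f(n)$) be the maximum of $|G|$ (resp. $m(G)$) over these groups.

In response to a question of Rowell, Etingof [Et] showed that
$$C_1n^{1/3}\log n\le\log f(n)\le C_2\,n(\log n)^7$$
with positive constants $C_1,C_2$. The lower bound comes from groups of the kind considered in [KLG]. The upper bound comes from $f(n)\le L(n)^2$ and the estimates for $L(n)$ in [Py], [Ke]. He left open whether the upper bound holds for semisimple Hopf algebras or for fusion categories.

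In this paper we show that $\log f(n)$ and $\log L(n)$ agree up to a power of $\log n$, and that this remains true when groups are replaced by weakly group-theoretical fusion categories. More precisely, let $f_w(n)$ be the largest rank of the centre of such a category of rank $\le n$. We prove that there are absolute constants $A,C$ such that for $n\ge2$,
$$\frac{\log L(n)}{C(\log n)^A}\le\log f(n)\le\log f_w(n)\le16\log L(n).\tag{a}$$
The first inequality is proved in §1. In §2 we bound $|G|$ in terms of $m(G)$. For example, a group of order $p^s$ has $m(G)\ge s^{(\log_2p)/4}$. The last inequality in (a) is proved in §3. It gives a positive answer to Etingof's question for weakly group-theoretical categories.

These results fall short of a complete solution in two respects. We do not determine the growth of $L(n)$, which is Brauer's Problem 3; we show that the growth of $f(n)$ is essentially the same problem. Also, we do not treat arbitrary semisimple Hopf algebras. They are covered only if their representation categories are weakly group-theoretical; compare [ENO, Question 2].

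*Notation.* From now on $\log$ means $\log_2$. For a finite group $G$ we write $Z_G(x)$ for the centralizer of $x$ and $\Phi(G)$ for the Frattini subgroup. The lower central series is $G=\gamma_1\supset\gamma_2\supset\dots$, so that $[\gamma_i,\gamma_j]\subset\gamma_{i+j}$. Fusion categories are over $\mathbf C$. The rank of such a category is the number of isomorphism classes of its simple objects. The Frobenius–Perron dimension of an object or of a category is denoted by $d(\ )$. The letter $C$ stands for a positive absolute constant, not always the same.

## 1. Comparison with Landau's function

**1.1.** We have $m(G)=\sum_xk(Z_G(x))$, where $x$ runs over representatives of the conjugacy classes. Hence

(a) *$k(Z_G(x))\le m(G)$ for any $x\in G$. In particular $k(G)\le m(G)$.*

If $N$ is normal in $G$, then any $G$-orbit is a union of at most $[G:N]$ orbits of $N$. Also, conjugacy classes of $G$ map onto those of $G/N$. Hence

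(b) *$k(N)\le[G:N]k(G)$, $\ m(N)\le[G:N]m(G)$, $\ k(G/N)\le k(G)$.*

Let $N'\subset N$ and $U$ be normal subgroups of $G$ such that $[U,N]\subset N'$. We show:

(c) *$|N/N'|\le k(G)[G:U]$. If $N/N'$ is abelian, then $|N/N'|^2\le m(G/N')[G:U]$.*

Indeed, the orbits of $G$ on $N/N'$ and on $(N/N')^2$ have at most $[G:U]$ elements. The former are conjugacy classes of $G/N'$. When $N/N'$ is abelian, the latter are conjugacy classes of commuting pairs in $G/N'$. This proves (c).

**Theorem 1.2.** *There are absolute constants $A,C$ such that any finite group $G\neq1$ has a quotient $\bar G$ with*
$$\log|G|\le C(\log k(G))^A\log m(\bar G).$$

We prove this in 1.5, using the estimates in 1.3 and 1.4.

**1.3.** We shall use the following two results. The first depends on the classification of finite simple groups.

(a) ([Py]; see also [BMT].) *There are absolute constants $a\ge1$ and $C$ such that $\log|X|\le C(\log k(X))^a$ for any finite group $X$ with trivial solvable radical.*

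(b) ([Ke].) *There is an absolute constant $\beta>0$ such that $k(X)\ge|X|^\beta$ for any finite solvable group $X$ with $\Phi(X)=1$.*

As in those papers, we combine them to obtain:

(c) *Any finite group $G\ne1$ has a nilpotent normal subgroup $F$ with $\log(k(G)[G:F])\le C(\log k(G))^a$.*

Let $S$ be the solvable radical of $G$ and let $F=\Phi(S)$. This subgroup is nilpotent and normal in $G$, and $\Phi(S/F)=1$. By (a) and 1.1(b) we have $\log[G:S]\le C(\log k(G))^a$. By (b) and 1.1(b) we have
$$[S:F]^\beta\le k(S)\le[G:S]k(G).$$
Since $\log k(G)\ge1$, (c) follows.

**1.4.** In this subsection $G\ne1$ and $F$ is any nilpotent normal subgroup of $G$, with lower central series $(\gamma_j)$. We set
$$B=\log|G|,\qquad b_j=\log[G:\gamma_j],\qquad\kappa=\log(k(G)[G:F])\ge1.$$
Let $\mu$ be the maximum of $\log m(\bar G)$ over the quotients $\bar G$ of $G$.

We have $b_1\le\kappa$. Applying 1.1(c) with $(N,N',U)=(\gamma_j,\gamma_{j+1},F)$ gives $b_{j+1}-b_j\le\kappa$. Hence
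$$b_j\le j\kappa\quad\text{for all }j\ge1.\tag{a}$$
Next we apply 1.1(c) with $(N,N',U)=(\gamma_j,\gamma_{2j},\gamma_j)$. This gives $2(b_{2j}-b_j)\le\mu+b_j$, that is,
$$b_{2j}+\mu\le\tfrac32(b_j+\mu)\quad\text{for all }j\ge1.\tag{b}$$
We show:
$$B\le128\,\kappa^{3/2}(\mu+\kappa).\tag{c}$$

Set $\nu=\mu+\kappa$. We may assume that $B>\nu$. Let $j=\lfloor\nu/\kappa\rfloor$. Then $1\le j<B$ and $j\ge\nu/(2\kappa)$. By (a) we have $b_j+\mu\le2\nu$.

Let $i\ge0$ be minimal such that $2^ij\ge2B$. Then $i\ge1$, so
$$2^i<4B/j\le8B\kappa/\nu.$$
The nilpotency class of $F$ is at most $B$, and $2^ij\ge B+1$. Hence $b_{2^ij}=B$. Using (b) $i$ times and the inequality $3/2<2^{3/5}$, we obtain
$$B\le(3/2)^i(b_j+\mu)\le2\nu\,(8B\kappa/\nu)^{3/5}.$$
Thus $(B/\nu)^{2/5}\le2(8\kappa)^{3/5}$, which is (c).

**1.5.** We now prove Theorem 1.2. Take $F$ as in 1.3(c) and set $\ell=\log k(G)$. Then $\kappa\le C\ell^a$, and $\ell\le\mu$ by 1.1(a). Hence $\mu+\kappa\le C\ell^{a-1}\mu$. Now 1.4(c) gives $B\le C\ell^A\mu$ with $A=5a/2-1$. This completes the proof.

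Let $n\ge2$ and choose $G$ with $k(G)\le n$ and $|G|=L(n)$. Every quotient $\bar G$ has $k(\bar G)\le n$, hence $m(\bar G)\le f(n)$. So the theorem gives the first inequality in 0.1(a).

We have $f(n)\le L(n)^2$, and $\log f(n)$ grows at least like $n^{1/3}$ by [Et]. Therefore
$$\lim_{n\to\infty}\frac{\log\log f(n)}{\log\log L(n)}=1.$$
Using $\ell\le\mu$ once more, we also obtain:

(a) *There is an absolute constant $\epsilon>0$ such that any finite group $G\ne1$ has a quotient $\bar G$ with $\log m(\bar G)\ge\epsilon(\log|G|)^\epsilon$.*

**1.6.** Unlike $k$, the function $m$ can increase on passing to a quotient. Let $G$ be extraspecial of order $32$. It has $2$ central and $15$ noncentral classes. The centralizer of a noncentral element has order $16$, centre of order $4$ and derived subgroup of order $2$, so it has $10$ classes. Thus $m(G)=2\cdot17+15\cdot10=184$, while the quotient of $G$ by its centre has $m=256$.

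I do not know whether 1.5(a) holds with $\bar G=G$.

## 2. Bounds for the order of a group

**2.1.** We now bound $|G|$ in terms of $m(G)$ itself. Groups with small $m(G)$ are listed in [CGR]. The corresponding extremal problem for Dijkgraaf–Witten theories is the subject of [Sh].

There are groups of order $p^p$ with at most $p^3$ conjugacy classes, see [KLG], [Et]. So for a $p$-group $P$ one cannot bound $\log_p|P|$ in terms of $\log_pk(P)$ alone. Part (b) below shows that one can bound it in terms of $\log_pm(P)$.

**Theorem 2.2.** *Let $G\ne1$ be a finite group and let $p$ be the smallest prime dividing $|G|$. Let $a,\beta$ be as in 1.3.*

(a) *We have $\log|G|\le C\,m(G)^{1/2}(\log m(G))^a$.*

(b) *If $G$ is nilpotent, then $m(G)\ge(\log_p|G|)^{(\log p)/4}$.*

(c) *If $G$ is solvable, then $m(G)\ge(\log_p|G|)^{\epsilon\log p}$, where $\epsilon=1/(8+4/\beta)$.*

**2.3.** We prove 2.2(a). Take $F$ as in 1.3(c) and use the notation of 1.4. Let $c$ be the class of $F$ and let $h=\lceil(c+1)/2\rceil$. The group $\gamma_h$ is abelian. It contains the nonempty $G$-stable sets $\gamma_j-\gamma_{j+1}$ for $h\le j\le c$, and there are at least $c/2$ of them. Their products in pairs are disjoint $G$-stable sets of commuting pairs. Hence $m(G)\ge c^2/4$. By 1.4(a),
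$$\log|G|=b_{c+1}\le(2m(G)^{1/2}+1)\kappa.$$
It remains to use 1.3(c) and 1.1(a).

**2.4.** Let $P$ be a nilpotent group whose order has no prime factor smaller than $p$. Set $t=\log_pm(P)$. We show:
$$\log_p|P|\le16^t.\tag{a}$$
This implies 2.2(b).

We may assume that $P$ has class $c\ge1$. Let $(\gamma_j)$ be its lower central series and let $a_j=\log_p[P:\gamma_j]$. We first show:
$$a_{2j}\le2a_j-j+2t\quad\text{for }1\le j\le c.\tag{b}$$

The normal subgroup $\gamma_{c+1-j}$ has order at least $p^j$. It is a union of at most $p^t$ conjugacy classes of $P$. So it contains an element $x$ such that $H=Z_P(x)$ has index at least $p^{j-t}$.

Since $[\gamma_j,\gamma_{c+1-j}]=1$, we have $\gamma_j\subset H$. By 1.1(a) we have $k(H)\le p^t$. We apply 1.1(c) to the group $H$ with $(N,N',U)=(\gamma_j,\gamma_{2j},\gamma_j)$. This gives
$$p^{a_{2j}-a_j}\le p^t[H:\gamma_j]\le p^{a_j-j+2t},$$
proving (b).

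Now set $u_i=2^{-i}a_{2^i}$, so that $u_0=0$. If $2^i\le c$, then (b) gives $u_{i+1}\le u_i-\frac12+2^{-i}t$. Let $T$ be minimal such that $2^T>c$. Summing over $0\le i<T$ we obtain $u_T\le2t-T/2$. Set $e=4t-T$, which is positive since $u_T>0$. Then
$$\log_p|P|=2^Tu_T\le16^t\cdot2^{-e}e/2\le16^t.$$
This proves (a).

**2.5.** We prove 2.2(c). Set $t=\log_pm(G)$. If $x$ has order $p$, then the $p$ pairs $(x,x^i)$ are pairwise nonconjugate, so $t\ge1$.

Let $F=\Phi(G)$. By 1.3(b) we have $\log_p[G:F]\le t/\beta$. By 1.1(b) it follows that $\log_pm(F)\le(1+1/\beta)t$. Applying 2.4(a) to $F$, we obtain
$$\log_p|G|\le t/\beta+16^{(1+1/\beta)t}\le16^{(2+1/\beta)t}.$$
This is equivalent to 2.2(c). The theorem is proved.

## 3. Fusion categories

**3.1.** A fusion category is *weakly group-theoretical* [ENO] if it is Morita equivalent to one obtained from the category of vector spaces by successive extensions by finite groups. Examples are $\mathrm{Rep}\,G$ for any finite group $G$, and all fusion categories of dimension $p^rq^s$ with $p,q$ prime [ENO, Theorem 1.6].

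**Theorem 3.2.** *If $\mathcal C$ is a weakly group-theoretical fusion category of rank $n$, then $d(\mathcal C)\le2n^3L(n)^4$.*

The proof occupies 3.3–3.6. Its main input is Natale's theorem 3.3(e).

**3.3.** Until the end of 3.5, $\mathcal C$ is an arbitrary fusion category of rank $n$. Let $\mathcal Z$ be its centre, let $\pi:\mathcal Z\to\mathcal C$ be the forgetful functor, and let $R$ be the image of $\mathbf 1$ under the right adjoint of $\pi$. We recall the following facts.

(a) ([EGNO], [DMNO].) *$\mathcal Z$ is a nondegenerate braided fusion category with $d(\mathcal Z)=d(\mathcal C)^2$. The object $R$ is a commutative algebra in $\mathcal Z$ with $\dim\mathrm{Hom}(\mathbf 1,R)=1$. The category of $R$-modules is equivalent to $\mathcal C$ in such a way that $\pi$ becomes the free module functor. We have $\pi(R)\cong\bigoplus_XX\otimes X^*$, where $X$ runs over the simple objects of $\mathcal C$.*

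(b) ([EGNO, Lemma 6.2.4].) *Let $\mathcal K\to\mathcal D$ be a tensor functor between fusion categories such that every simple object of $\mathcal D$ is a summand of an object in the image. If $I$ is its right adjoint, then $d(\mathcal K)=d(I(\mathbf 1))\,d(\mathcal D)$.*

Let $\mathcal E=\mathrm{Rep}\,G$ be a maximal Tannakian subcategory of $\mathcal Z$ and let $\mathcal E'$ be its centralizer.

(c) ([DGNO].) *We have $d(\mathcal E')=d(\mathcal Z)/|G|$.*

(d) ([DGNO].) *$\mathcal E'$ is the category of $G$-equivariant objects in a braided fusion category $\mathcal Z_0$, called the core of $\mathcal Z$.*

(e) ([Na]; see also [ENO, Proposition 4.1].) *If $\mathcal C$ is weakly group-theoretical, then so is $\mathcal Z$. In that case $\mathcal Z_0$ is either pointed or the product of a pointed category with an Ising category.*

**3.4.** By adjunction and 3.3(a),
$$\dim\mathrm{End}(R)=\dim\mathrm{Hom}(\pi(R),\mathbf 1)=n.\tag{a}$$
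In particular $R$ has length at most $n$.

For a fusion subcategory $\mathcal K$ of $\mathcal Z$, let $R_{\mathcal K}$ be the largest subobject of $R$ which lies in $\mathcal K$. It is a subalgebra and a direct summand of $R$. If $X,Y\in\mathcal K$, then by rigidity
$$\mathrm{Hom}(X,Y\otimes R_{\mathcal K})=\mathrm{Hom}(X,Y\otimes R).$$
Hence extension of scalars from $R_{\mathcal K}$ to $R$ gives an isomorphism of algebras
$$\mathrm{End}_{R_{\mathcal K}}(X\otimes R_{\mathcal K})\cong\mathrm{End}_{\mathcal C}(\pi(X)).\tag{b}$$
We show:
$$|G|\le nL(n)^2.\tag{c}$$

The object $Q=R_{\mathcal E}$ is an ordinary finite-dimensional commutative algebra with an action of $G$, and $Q^G=\mathbf C$. The $Q$-modules in $\mathcal E$ are the modules over the skew group algebra $Q\rtimes G$. The free $Q$-module on the regular representation $X$ of $G$ is the regular module of $Q\rtimes G$. By (b), $Q\rtimes G$ is anti-isomorphic to $\mathrm{End}_{\mathcal C}(\pi(X))$. So it is semisimple and has at most $n$ simple factors.

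The nilradical of $Q$ is $G$-stable, so it generates a nilpotent ideal of $Q\rtimes G$. It is therefore zero. Since $Q^G=\mathbf C$, we see that $Q$ is the algebra of functions on $G/H$ for some subgroup $H$.

Now $Q\rtimes G$ is Morita equivalent to the group algebra of $H$. Hence $k(H)\le n$, so $|H|\le L(n)$. The number of $(H,H)$-double cosets in $G$ is the dimension of the endomorphism algebra of the $G$-module $Q$. By (a) this is at most $n$. Thus $|G|\le n|H|^2$, and (c) is proved.

**3.5.** Let $\delta$ be the largest dimension of a simple object of $\mathcal Z_0$. We show:
$$d(\mathcal C)\le\delta^{3/2}n^3L(n)^4.\tag{a}$$

By 3.3(d), any simple object of $\mathcal E'$ is a summand of the equivariant object $\bigoplus_{g\in G}g(Y)$ for some simple $Y\in\mathcal Z_0$. So its dimension is at most $\delta|G|$. Since $R$ has length at most $n$, it follows that
$$d(R_{\mathcal E'})\le n\delta|G|.$$

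Let $\mathcal D$ be the fusion subcategory of $\mathcal C$ formed by the summands of the objects $\pi(X)$ with $X\in\mathcal E'$. It has at most $n$ simple objects, each of dimension at most $\delta|G|$. Hence
$$d(\mathcal D)\le n\delta^2|G|^2.$$

The right adjoint of $\pi:\mathcal E'\to\mathcal D$ takes $\mathbf 1$ to $R_{\mathcal E'}$. Using 3.3(a),(b),(c), we obtain
$$d(\mathcal C)^2/|G|=d(\mathcal E')=d(R_{\mathcal E'})\,d(\mathcal D)\le n^2\delta^3|G|^3.$$
Thus $d(\mathcal C)\le\delta^{3/2}n|G|^2$, and (a) follows from 3.4(c).

**3.6.** Assume now that $\mathcal C$ is weakly group-theoretical. Then $\delta\le\sqrt2$ by 3.3(e). So 3.5(a) gives Theorem 3.2.

Every simple object has dimension at least $1$, so the rank of $\mathcal Z$ is at most $d(\mathcal C)^2$. Also $L(n)\ge n$, as cyclic groups show. Hence for $n\ge2$,
$$f_w(n)\le4n^6L(n)^8\le L(n)^{16}.$$
Taking $\mathcal C=\mathrm{Rep}\,G$ shows that $f(n)\le f_w(n)$. Together with 1.5, this proves 0.1(a).

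**3.7.** By [BMT], for any $\epsilon>0$ there is a constant $C_\epsilon$ such that $\log L(n)\le C_\epsilon n(\log n)^{3+\epsilon}$ for all $n\ge2$. Hence, after enlarging $C_\epsilon$, we have:

(a) *Let $\mathcal C$ be a weakly group-theoretical fusion category of rank $n\ge2$. Then the logarithms of $d(\mathcal C)$ and of the rank of its centre are at most $C_\epsilon n(\log n)^{3+\epsilon}$.*

This is the upper bound asked for in [Et], for this class of categories and with a smaller power of $\log n$. It applies, for example, to every semisimple Hopf algebra of dimension $p^rq^s$.

Finally, let $\mathcal B$ be a modular category of rank $n\ge2$ and let $\mathcal W$ be its largest weakly integral fusion subcategory. By [Li, Theorem 1.2(i)], the centralizer $\mathcal W'$ satisfies $d(\mathcal W')\le\exp(90n^8)$. We have $d(\mathcal B)=d(\mathcal W)d(\mathcal W')$ by [DGNO]. Applying Theorem 3.2 to $\mathcal W$, we obtain:

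(b) *If $\mathcal W$ is weakly group-theoretical, then $\log d(\mathcal B)\le Cn^8$.*

Without this hypothesis, the explicit bound for $d(\mathcal B)$ in [Li] is doubly exponential in $n$.
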